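# Ties, Optimization Frictions, and the Structural Elasticity of Earnings

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study point identification of the structural elasticity of earnings when workers choose from unobserved finite sets of offers. The distribution of ability and the process that generates offers are smooth but otherwise unrestricted, and offers may depend on ability. First, one cross-section with a tax notch identifies the elasticity. Above the notch, the earnings density fails to be smooth at exactly one point for each preference type, and that point does not depend on the friction. Second, a two-year panel around a change in the marginal rate identifies a common elasticity, even when offers persist. Third, cross-sections under convex budget sets do not identify it, even if all such budget sets are observed and the offer process is the same under each. In the notch design, the elasticity can be estimated at a rate arbitrarily close to the parametric one.

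## 1 Introduction

This paper asks when the structural elasticity of earnings is point identified in the presence of optimization frictions. The structural elasticity measures how a worker would respond to the net-of-tax rate if she could set her earnings freely. In practice she picks among a few jobs, shifts or contracts, which I call *offers*. The researcher sees the accepted offer and nothing else about the worker's *opportunity set*.

Separating the elasticity from frictions is a central problem in the literature on taxable income (Chetty 2012; Kleven 2016). A weak response may reflect inelastic preferences or a shortage of offers. Without frictions, a notch leaves a hole in the earnings distribution, and the upper end of the hole reveals the elasticity (Bertanha, McCallum and Seegert 2023). Frictions fill the hole. The methods I know of that allow for them either deliver bounds or restrict the shape of the ability density and of the friction.

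My approach comes from Barseghyan and Molinari (2023), who study insurance choices in two contexts under limited consideration. In their model the derivative of a choice probability jumps where an indifference cutoff in one context meets a cutoff in the other, and only one preference type contributes to the jump. They know where the jump is, and use its size to recover the density of preferences. I run the argument in the other direction: the size is a nuisance, and the location reveals preferences. The two contexts become two tax brackets or two tax years. The cutoffs move with earnings themselves, so no covariate is needed.

This yields an answer for each of three standard designs. A notch identifies the elasticity. So does a panel around a rate change, provided that some workers' ability stays fixed. Repeated cross-sections under convex budget sets do not, although they suffice without frictions (Blomquist, Newey, Kumar and Liang 2021).

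Section 2 presents the model and Section 3 the identification results. Section 4 treats estimation. Section 5 relates the results to earlier work and states their limits. Proofs are in the Appendix.

## 2 Earnings Choice with Latent Opportunity Sets

The population consists of finitely many groups, whose number and membership are unobserved. Groups may differ in preferences, in frictions, or in both. I describe one group and omit its index. Throughout, "smooth" means infinitely differentiable.

### 2.1 Preferences with unobserved ability

A worker of ability $\theta\in\mathbb R$ who earns $y$ has utility $V(y,\theta)=B(y)-c(y,\theta)$, where after-tax income $B$ is known.

**Assumption 2.1** (Single crossing). *The function $c$ is smooth on $\mathbb R^2$, with $c_{yy}>0$ and $c_{y\theta}<0$. In either argument, holding the other fixed, $c_y$ maps $\mathbb R$ onto $(0,\infty)$.*

The leading case is *isoelastic*:

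$$c_y(y,\theta)=e^{-\theta}y^{1/\varepsilon},\qquad \varepsilon>0. \tag{2.1}$$

An unconstrained worker facing net-of-tax rate $r$ then earns $(re^\theta)^\varepsilon$, so $\varepsilon$ is the structural elasticity. To meet Assumption 2.1, alter $y^{1/\varepsilon}$ below a positive level $y_{\min}$ that is smaller than all offers, thresholds and optima. This changes no choice.

Define the average marginal cost between two earnings levels by

$$s(y,z,\theta)=\int_0^1c_y(y+t(z-y),\theta)\,dt .$$

It increases in $z$ from $0$ to $\infty$ and decreases in $\theta$. Under Eq. (2.1) I write $s=e^{-\theta}\chi_\varepsilon(y,z)$.

Given a rate $r$, the *mirror point* $\tilde y(y,\theta)$ solves $s(y,\tilde y,\theta)=r$. It is smooth, with $\tilde y_\theta>0$. On a linear budget, $V(z,\theta)-V(y,\theta)=(z-y)(r-s(y,z,\theta))$. Hence the levels preferred to $y$ are those strictly between $y$ and $\tilde y$, and $\tilde y=y$ exactly when $y$ is optimal.

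### 2.2 Unobserved heterogeneity in opportunity sets

Each worker takes the best element of her opportunity set $C$. Let $K$ denote a tax threshold.

**Assumption 2.2** (Offer formation). *Each group is of one of three kinds.*

1. *Unconstrained: every earnings level is available, and $\theta$ has a smooth, compactly supported density $f$.*
2. *Diffuse: $C=\{y_1<\dots<y_k\}$ for a random $k\ge1$.*
3. *Anchored: $C=\{K\}\cup\{y_1<\dots<y_k\}$ for a random $k\ge0$.*

*In the last two cases, $(k,\theta,y_1,\dots,y_k)$ has density*

$$\pi_k(\theta,y_1,\dots,y_k)\,\lambda(y_1)\cdots\lambda(y_k).$$

*Here $\lambda\ge0$ is smooth with compact support in $(0,\infty)$. Each $\pi_k$ is smooth on $\mathbb R^{k+1}$ and vanishes for $\theta$ outside a common compact set $\Theta$. For each $j$ there is $M_j$ such that the derivatives of $\pi_k$ up to order $j$ are bounded by $M_j^{k+1}$.*

Offers may be correlated with ability and with one another. A fixed number of independent draws is a special case, and so is a Poisson process with ability-dependent intensity. Anchored groups capture employers who tailor a contract to the threshold.

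Let $\rho_j(\theta;x_1,\dots,x_j)$ be the joint density of ability $\theta$ and of offers at $x_1<\dots<x_j$, with all other offers unrestricted. I extend it by continuity to coinciding arguments.

## 3 Identification Results

The researcher observes only the distribution of earnings. Identification rests on the following feature of it.

**Definition 3.1** (Singular point). *A point is singular for a distribution if the distribution has no $C^3$ density on any neighborhood of that point.*

### 3.1 One cross-section with a notch

Let $\Delta>0$ and $0<r'\le r$, and suppose that

$$B(y)=\begin{cases}ry,&y\le K,\\ rK-\Delta+r'(y-K),&y>K.\end{cases} \tag{3.1}$$

A group's *marginal buncher* is a pair $(\theta^I,y^I)$ with $y^I>K$,

$$c_y(y^I,\theta^I)=r'\qquad\text{and}\qquad V(y^I,\theta^I)=V(K,\theta^I).$$

There is at most one such pair. It depends on preferences and the schedule, but not on frictions.

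To see why $y^I$ remains visible, fix an offer $y>K$. It is accepted only if the worker has no offer in two intervals: the one between $y$ and $\tilde y$, and an interval $(z,K]$ in the lower bracket. The first shrinks to a point at an ability cutoff $\alpha(y)$. The second disappears at a cutoff $\beta(y)$. With Poisson offers of locally constant intensity $\lambda$, the acceptance probability near these cutoffs is

$$\exp\{-\lambda|\tilde y-y|-\lambda(K-z)_+\}.$$

Integrating over ability smooths out either kink taken alone. Their product, however, leaves a term proportional to $(\beta(y)-\alpha(y))_+^3$, and the two cutoffs meet only at $y^I$.

For this term to be present, the marginal buncher must sometimes make the relevant comparisons.

**Assumption 3.1** (Comparison at the margin). *Each group has a marginal buncher. Moreover, $f(\theta^I)>0$ if the group is unconstrained, $\rho_2(\theta^I;y^I,y^I)>0$ if it is anchored, and $\rho_3(\theta^I;K,y^I,y^I)>0$ if it is diffuse.*

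For a diffuse group with independent draws, it is enough that three or more offers sometimes arrive and that the densities are positive at these points.

**Theorem 3.1.** *Let Eq. (3.1) and Assumptions 2.1 and 2.2 hold.*

1. *The earnings density is smooth on $(K,\infty)$, except possibly at the groups' levels $y^I$.*
2. *If Assumption 3.1 also holds, every such level is singular. Hence the set of these levels is identified.*

**Corollary 3.1.** *If in addition all groups are isoelastic, the set of elasticities in the population is identified. Its elements are the solutions $\varepsilon$ of*

$$\int_K^{y^I}\left[1-(x/y^I)^{1/\varepsilon}\right]dx=\frac{\Delta}{r'}, \tag{3.2}$$

*as $y^I$ ranges over the singular points above $K$.*

Eq. (3.2) is the indifference condition of Kleven and Waseem (2013). What is new is that its input $y^I$ is identified without a counterfactual density and without a parametric friction. No worker needs to be unconstrained. Since only one schedule is used, the offer process may itself have responded to the notch.

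The model is testable. A single preference type allows at most one singular point above $K$. If the same preferences are observed under two notch schedules, Eq. (3.2) must return the same elasticities under both.

### 3.2 Two years of panel data with a rate change

Now let the budget be linear in each of two years $t=0,1$, labeled so that $R=r_1/r_0>1$. The researcher observes the joint distribution of earnings $(Y_0,Y_1)$.

For $y_0<y_1$ and $a_t\le y_t\le b_t$, define $\mathcal O(\theta,y_0,y_1;a_0,b_0,a_1,b_1)$ as the product of two terms. The first is the joint density of ability $\theta$ and offers $y_0\in C_0$, $y_1\in C_1$. The second is the conditional probability that neither $C_t$ has another offer in $(a_t,b_t)$. If the later set depends on the job held earlier, use the set that follows that job.

**Assumption 3.2** (Offers in two years). *In each group:*

1. *Preferences are isoelastic, and ability is the same in both years.*
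2. *Ability lies in a compact set, and the finitely many offers lie in a compact subset of $(0,\infty)$.*
3. *For each strict ordering of the points $a_0,y_0,b_0$ relative to the points $a_1,y_1,b_1$, the function $\mathcal O$ agrees with a smooth function on $\mathbb R^7$.*
4. *For some $\theta$, $(\partial_{b_0}-\partial_{a_0})(\partial_{b_1}-\partial_{a_1})\mathcal O>0$ at $a_t=b_t=y_t=(r_te^\theta)^\varepsilon$.*

Part 4 says that some workers can have two offers close to their optimum in each year. Part 3 allows inertia. For example, let three independent Poisson processes with smooth intensities generate first-year offers, second-year offers and lasting offers, and let the current job be retained with some probability. Then $\mathcal O$ is built from smooth functions, the indicators of $y_0\notin(a_1,b_1)$ and $y_1\notin(a_0,b_0)$, and integrals of the intensities over the two intervals and their union. Each of these is smooth for a given ordering.

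**Theorem 3.2.** *Let Assumption 3.2 hold. Let $S$ be the set of ratios $y_1/y_0>1$ attained at singular points of the distribution of $(Y_0,Y_1)$.*

1. *The minimum of $S$ is $R^{\underline\varepsilon}$, where $\underline\varepsilon$ is the smallest elasticity among the groups. In particular, a common elasticity is identified.*
2. *If in each group one smooth function serves for all orderings, then $S$ consists exactly of the groups' values $R^\varepsilon$. All elasticities are then identified.*

*The set $S$ is unchanged if one adds isoelastic groups whose ability varies between years, provided their $\mathcal O$ is a density in $(\theta_0,\theta_1)$ satisfying parts 2 and 3 of the assumption.*

Thus the frictionless response $y_1=R^\varepsilon y_0$ appears as a crease in the joint density, even though almost no worker lies on it.

### 3.3 Cross-sections with convex budget sets

Consider a single diffuse, isoelastic group. To favor identification, let the distribution of $(\theta,C)$ be the same under every schedule. A convex budget set is one with concave $B$.

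**Theorem 3.3.** *Let Assumption 2.2 hold, with elasticity $\varepsilon$.*

1. *Suppose $\int\pi_1(\theta,y)\,d\theta>0$ on the support of $\lambda$. Then for every $\varepsilon'$ near $\varepsilon$ there is a diffuse group with elasticity $\varepsilon'$ that satisfies Assumption 2.2 and generates the same earnings distribution under every concave $B$.*
2. *Suppose no worker has more than two offers. Then the same conclusion holds for every $\varepsilon'>0$ and every schedule $B$.*

The condition in part 1 says that a worker sometimes has only one offer. It holds for Poisson offers with intensity $\lambda$. On a convex budget set, a worker's choice is determined by comparisons of adjacent offers, so the data say too little about which comparisons were made by the same person. A notch creates a tie between offers that are not adjacent. Under Assumption 3.1, one notch therefore separates models that all convex budget sets together cannot. Part 2 shows that diffuse groups need three offers for this to work.

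## 4 Estimation

The weakest signal in Theorem 3.1 arises when all groups are diffuse. The density and its first two derivatives are then continuous at $y^I$. Even so, smoothness elsewhere permits a nearly parametric rate.

**Theorem 4.1.** *Let the conditions of Corollary 3.1 hold, with all groups diffuse and a common elasticity. Suppose $y^I$ is interior to a known compact interval $I\subset(K,\infty)$. For each $\eta>0$ there is an estimator, based on a random sample of size $N$, such that*

$$\hat\varepsilon-\varepsilon=O_p(N^{-1/2+\eta}).$$

The estimator first locates the singular point roughly, and then refines the location through the zero of a kernel statistic. This device is taken from change-point estimation (Goldenshluger, Tsybakov and Zeevi 2006). The rate is pointwise in the model, and the constants may be large.

## 5 Discussion

The results show which of three common designs identify the structural elasticity when frictions take the form of latent opportunity sets. To my knowledge, Theorems 3.1 and 3.2 are the first to obtain point identification with both the ability distribution and the offer process left nonparametric.

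The closest identification results concern the frictionless model of Saez (2010). Blomquist et al. (2021) show that one convex budget set does not identify the elasticity when ability is unrestricted, whereas variation in budget sets does. Bertanha et al. (2023) show that the gap above a notch identifies it. Theorem 3.1 extends the notch result to populations with no gap. Theorem 3.3 shows that the result on budget variation fails with frictions.

Among papers that model frictions, Chetty (2012) bounds the elasticity given a bound on the utility cost of optimization errors. Kleven and Waseem (2013) combine the dominated region with an extrapolated counterfactual density. Gelber, Jones and Sacks (2020) specify an adjustment cost. The model of sparse offers goes back at least to Dickens and Lundberg (1993), and Beffy et al. (2019) study a version with two offers. Anagol et al. (2024) is closest in its economics. They estimate the elasticity jointly with the sparsity of Poisson offers, using a parametric ability density. Assumption 2.2 covers a bounded-range version of their friction.

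In discrete choice, latent choice sets that depend on tastes are handled through bounds (Barseghyan et al. 2021) or through two sets of instruments (Agarwal and Somaini 2026). Here the crossing-cutoff argument of Barseghyan and Molinari (2023) takes the place of the instruments. Guerre and Luo (2019) use density discontinuities in a similar spirit to study auctions with unobserved competition.

The results have three limits. They require finitely many preference types, and I make no claim about the types' shares. They do not cover smooth measurement error in earnings, which would erase the singular points. Finally, the panel result needs a positive share of workers with unchanged ability.

## Appendix: Proofs

**Lemma A.1** (Crossing cutoffs). *Let $h(x)=\int\Psi(x,\theta)\,d\theta$, where $x\in\mathbb R^d$ and $\Psi$ vanishes for $\theta$ outside a compact set. Fix $x_0$. Suppose that each point $(x_0,\theta_0)$ has a neighborhood that is divided into regions by at most two smooth graphs $\theta=\alpha(x)$ and $\theta=\beta(x)$ through that point. Suppose that on each region $\Psi$ agrees with a function that is smooth on the whole neighborhood.*

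*(a) If no $\theta_0$ requires two graphs, $h$ is smooth near $x_0$.*

*(b) Suppose exactly one $\theta_0$ does. Index the branches $\Psi^{\pm\pm}$ by the signs of $\theta-\alpha$ and $\theta-\beta$, and put*

$$D=\Psi^{++}-\Psi^{+-}-\Psi^{-+}+\Psi^{--}.$$

*Then near $x_0$, for a smooth function $h_0$,*

$$h=h_0-\mathbf 1\{\alpha<\beta\}\int_\alpha^\beta D\,d\theta. \tag{A.1}$$

*If $D=(\theta-\alpha)(\theta-\beta)E$ with $E$ smooth, then $h=h_0+\kappa\,(\beta-\alpha)_+^3$. If $D=-(\theta-\alpha)E$, then $h=h_0+\kappa\,(\beta-\alpha)_+^2$. In both cases $\kappa$ is smooth, and $\kappa(x_0)$ equals $E(x_0,\theta_0)/6$ and $E(x_0,\theta_0)/2$ respectively.*

*Proof.* Use a finite partition of unity in $\theta$. In case (b), let one of its elements equal one near $\theta_0$. The integral of a smooth, compactly supported function over a half-line with a smooth endpoint is smooth. This proves (a).

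For (b), write

$$\Psi=\Psi^{--}+(\Psi^{+-}-\Psi^{--})\mathbf 1_{\theta>\alpha}+(\Psi^{-+}-\Psi^{--})\mathbf 1_{\theta>\beta}+D\,\mathbf 1_{\theta>\alpha}\mathbf 1_{\theta>\beta}.$$

Since $\mathbf 1_{\theta>\alpha}\mathbf 1_{\theta>\beta}=\mathbf 1_{\theta>\alpha}-\mathbf 1_{\alpha<\theta\le\beta}$, Eq. (A.1) follows. Substituting $\theta=\alpha+t(\beta-\alpha)$ gives the last claims. ∎

### Proof of Theorem 3.1 and Corollary 3.1

Fix a group and take $y>K$.

*Step 1: the levels preferred to $y$.* In the upper bracket they are the levels above $K$ that lie between $y$ and the mirror point $\tilde y$ for rate $r'$.

For the lower bracket, let $V_0(x,\theta)=rx-c(x,\theta)$. This function is strictly concave in $x$ and tends to $-\infty$ as $x\to-\infty$. Also,

$$V_0(y,\theta)-V(y,\theta)=\Delta+(r-r')(y-K)>0 .$$

So $\{x:V_0(x,\theta)>V(y,\theta)\}$ is an interval containing $y$. At its left endpoint $z(y,\theta)<y$ we have $\partial_xV_0>0$. Hence $z$ is smooth, and

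$$z_\theta=\frac{c_\theta(z,\theta)-c_\theta(y,\theta)}{\partial_xV_0(z,\theta)}>0 .$$

The preferred levels in the lower bracket form $(z,K]$, which is empty when $z\ge K$.

*Step 2: coincidences of cutoffs.* The description in Step 1 changes only where $\tilde y=K$, $\tilde y=y$ or $z=K$. Because $\tilde y_\theta$ and $z_\theta$ are positive, each equation defines a smooth graph over $y$. Call the last two $\theta=\alpha(y)$ and $\theta=\beta(y)$.

The first two equations cannot hold together, since $y>K$. The first and third cannot hold together, since $\Delta>0$. The second and third hold together exactly at a marginal buncher.

We have $\alpha'=-c_{yy}/c_{y\theta}>0$. The function $V(y,\alpha(y))-V(K,\alpha(y))$ equals $-\Delta$ in the limit $y\downarrow K$, and its derivative is

$$\alpha'(y)\,[c_\theta(K,\alpha(y))-c_\theta(y,\alpha(y))]>0 .$$

So there is at most one marginal buncher. There $V_y=0$, which gives $\beta'(y^I)=0$. Consequently, near $y^I$, $\beta-\alpha$ is $y^I-y$ times a smooth positive function.

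*Step 3: the density.* For $z\le K\le a\le y\le b$, let $\mathcal O(\theta,y;z,a,b)$ be the joint density of ability $\theta$, an offer at $y$, and no other offer $y_i$ in $(z,K]\cup(a,b)$.

Take $L>K$ above all offers. Then $\mathcal O$ is a sum, over $k_0,k_1,k_2\ge0$, of integrals of $\pi_k\prod\lambda$ over ordered offers: $k_0$ in $(0,z)$, $k_1$ in $(K,a)$ and $k_2$ in $(b,L)$, with $k=k_0+k_1+k_2+1$. Map each ordered region affinely onto a unit simplex. The resulting formula is defined for all real $z,a,b$. On compact sets, each derivative of a term is at most $M^k/(k_0!\,k_1!\,k_2!)$ for some $M$. So $\mathcal O$ extends to a smooth function.

Differentiating in an endpoint places an offer at that endpoint. Hence, at $(z,a,b)=(K,y,y)$,

$$\partial_a\mathcal O=-\partial_b\mathcal O=\rho_2(\theta;y,y),\qquad \partial_z\partial_a\mathcal O=-\partial_z\partial_b\mathcal O=\rho_3(\theta;K,y,y). \tag{A.2}$$

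Put $a=\max\{K,\min(y,\tilde y)\}$ and $b=\max(y,\tilde y)$. Ties in utility have probability zero, so the group's earnings density is $h(y)=\int\Psi\,d\theta$, where

$$\Psi=\begin{cases}\mathcal O(\theta,y;\min(z,K),a,b)&\text{for a diffuse group},\\ \mathbf 1\{z>K\}\,\mathcal O(\theta,y;K,a,b)&\text{for an anchored group}.\end{cases}$$

By Step 2 and Lemma A.1(a), $h$ is smooth away from $y^I$. For an unconstrained group, Step 2 gives

$$h(y)=f(\alpha(y))\,\alpha'(y)\,\mathbf 1\{y>y^I\},$$

and $h=0$ if there is no marginal buncher. This proves part 1.

*Step 4: the singularity.* Let $u=\tilde y-y$ and

$$G(z,u)=\mathcal O(\theta,y;z,y,y+u)-\mathcal O(\theta,y;z,y+u,y).$$

For a diffuse group, $D=G(K,u)-G(z,u)$. This vanishes when $u=0$ and when $z=K$. So $D=u(z-K)E_0$ with $E_0$ smooth, and Eq. (A.2) gives $E_0=2\rho_3(\theta^I;K,y^I,y^I)>0$ at the marginal buncher. Now $u$ and $z-K$ are smooth positive multiples of $\theta-\alpha$ and $\theta-\beta$. Lemma A.1(b) and Step 2 yield

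$$h(y)=h_0(y)+\kappa(y)(y^I-y)_+^3,\qquad \kappa(y^I)>0, \tag{A.3}$$

with $h_0$ and $\kappa$ smooth.

For an anchored group, $D=G(K,u)=-uE_0$, where $E_0=2\rho_2(\theta^I;y^I,y^I)>0$ at the marginal buncher. So Eq. (A.3) holds with exponent 2. For an unconstrained group, $h$ jumps upward at $y^I$.

Thus the first discontinuous derivative has order 0, 2 or 3 according to the group's kind, and groups of the same kind have jumps of the same sign. Among groups that share a level $y^I$, the jumps of lowest order cannot cancel. This proves part 2.

*Step 5: the corollary.* Under Eq. (2.1), $c_y(x,\theta^I)=r'(x/y^I)^{1/\varepsilon}$. The condition $V(y^I,\theta^I)=V(K,\theta^I)$ then becomes Eq. (3.2). Its left side has a strictly negative derivative in $\varepsilon$, so $y^I$ determines $\varepsilon$. ∎

### Proof of Theorem 3.2

Fix a group, and let $\tilde y_t$ be the mirror point of $y_t$ at rate $r_t$. On $\{y_0<y_1\}$ the group's density is $h=\int\mathcal O\,d\theta$, with $\mathcal O$ evaluated at $a_t=\min(y_t,\tilde y_t)$ and $b_t=\max(y_t,\tilde y_t)$. We may take $y_0>y_{\min}$, since $h$ otherwise vanishes locally.

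The integrand can change branch only in five cases. Four of them occur at the following abilities.

| Case | Ability |
|---|---|
| $\tilde y_0=y_0$ | $\alpha=\log(\chi_\varepsilon(y_0,y_0)/r_0)$ |
| $\tilde y_0=y_1$ | $\log(\chi_\varepsilon(y_0,y_1)/r_0)>\alpha$ |
| $\tilde y_1=y_1$ | $\beta=\log(\chi_\varepsilon(y_1,y_1)/r_1)$ |
| $\tilde y_1=y_0$ | $\log(\chi_\varepsilon(y_0,y_1)/r_1)<\beta$ |

Let $q=y_1/y_0$, so that $\beta-\alpha=\varepsilon^{-1}\log q-\log R$. For $1<q<R^\varepsilon$ the four abilities are distinct. For $q=R^\varepsilon$ only $\alpha$ and $\beta$ coincide.

The fifth case is $\tilde y_0=\tilde y_1=x$. If $x\le y_{\min}$, both mirror points lie below all offers. Then $\mathcal O$ is locally independent of them, and no change of branch occurs. If $x>y_{\min}$, the case requires $\chi_\varepsilon(y_1,x)=R\,\chi_\varepsilon(y_0,x)$. But $q>1$, so

$$\chi_\varepsilon(y_1,x)=\int_0^1((1-t)qy_0+tx)^{1/\varepsilon}dt<q^{1/\varepsilon}\chi_\varepsilon(y_0,x).$$

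The case is therefore impossible when $q\le R^\varepsilon$. By Lemma A.1(a), $h$ is smooth on $\{1<q<R^\varepsilon\}$.

Now take a point with $q=R^\varepsilon$. Near $\theta=\alpha=\beta$, all year-0 points lie below all year-1 points, so one smooth version of $\mathcal O$ applies. The double difference $D$ vanishes when $\tilde y_0=y_0$ and when $\tilde y_1=y_1$. So

$$D=(\tilde y_0-y_0)(\tilde y_1-y_1)E_0,$$

where at the crossing $E_0=(\partial_{b_0}-\partial_{a_0})(\partial_{b_1}-\partial_{a_1})\mathcal O$.

This quantity is nonnegative. Indeed, the double difference of $\mathcal O$ from enlarging both intervals is the density of the event that each enlargement contains an offer, while the original intervals contain no other offer. Lemma A.1(b) gives

$$h=h_0+\kappa\,(\varepsilon^{-1}\log q-\log R)_+^3 .$$

Here $\kappa\ge0$ on the ray $q=R^\varepsilon$, and $\kappa>0$ somewhere on it by part 4 of Assumption 3.2.

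Sum over groups. No point with $1<q<R^{\underline\varepsilon}$ is singular. On the ray $q=R^{\underline\varepsilon}$, groups with larger elasticities are smooth, and the others cannot cancel. This proves part 1. Under the hypothesis of part 2, only the cutoffs $\alpha$ and $\beta$ matter. Each group is then smooth off its own ray, and the same argument applies to every ray.

Finally, consider a group with varying ability. Change variables from $\theta_t$ to $\tilde y_t$, using $\theta_t=\log(\chi_\varepsilon(y_t,\tilde y_t)/r_t)$. Its density becomes a finite sum of iterated integrals of smooth functions, compactly supported in $(\tilde y_0,\tilde y_1)$. The limits of integration are among $\pm\infty$, $y_0$, $y_1$ and $\tilde y_0$. The density is therefore smooth on $\{y_0<y_1\}$ and does not affect $S$. ∎

### Proof of Theorem 3.3

Put $d(y,z)=\log\chi_{\varepsilon'}(y,z)-\log\chi_\varepsilon(y,z)$. For $y<z$, a worker prefers $z$ to $y$ exactly when

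$$\frac{B(z)-B(y)}{z-y}>e^{-\theta}\chi_\varepsilon(y,z). \tag{A.4}$$

This comparison is unchanged if $(\varepsilon,\theta)$ is replaced by $(\varepsilon',\theta+d(y,z))$. For part 2, keep $\pi_1$ and replace $\pi_2$ by $\pi_2(\theta-d(y,z),y,z)$. The rest of the proof concerns part 1.

*Step 1: reduction to adjacent offers.* Let $n(\theta,y)\lambda(y)$ be the density of ability $\theta$ and an offer at $y$. Let $p(\theta,y,z)\lambda(y)\lambda(z)$ be the density of ability $\theta$ and consecutive offers $y<z$. Both $n$ and $p$ are smooth, by the argument of Step 3 above. Define

$$p^-(\theta,y)=\int_{x<y}p(\theta,x,y)\lambda(x)\,dx,\qquad p^+(\theta,y)=\int_{z>y}p(\theta,y,z)\lambda(z)\,dz .$$

Then $(n-p^-)\lambda$ and $(n-p^+)\lambda$ are the joint densities of ability with the lowest and the highest offer. In particular, $n-p^\pm\ge\pi_1$ on the support of $\lambda$.

If $B$ is concave, $V(\cdot,\theta)$ is strictly concave, so utility first rises and then falls along the ordered offers. For bounded $g$, chosen earnings $Y$ almost surely satisfy

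$$g(Y)=g(y_1)+\sum_{i<k}[g(y_{i+1})-g(y_i)]\,\mathbf 1\{V(y_{i+1},\theta)>V(y_i,\theta)\}.$$

By Eq. (A.4), the distribution of $Y$ depends on the model only through $\lambda$ and the two functions

$$\int(n-p^-)\,d\theta\qquad\text{and}\qquad (t,y,z)\mapsto p(t+\log\chi_\varepsilon(y,z),y,z). \tag{A.5}$$

*Step 2: new densities.* Let $\Theta_1$ be the closed 1-neighborhood of $\Theta$. Let $\zeta$ be a smooth, compactly supported probability density that is positive on $\Theta_1$. Put $\bar\pi(y)=\int\pi_1\,d\theta$ and

$$\hat p(\theta,y,z)=p(\theta-d(y,z),y,z),\qquad \hat n=n-\pi_1+\zeta(\theta)\bar\pi(y).$$

Define $\hat p^\pm$ from $\hat p$ as before. The hatted functions, with elasticity $\varepsilon'$, reproduce both objects in Eq. (A.5).

Restrict earnings to the support of $\lambda$. There $d\to0$ uniformly as $\varepsilon'\to\varepsilon$. So for $\varepsilon'$ near $\varepsilon$, $\hat p$ is supported in the interior of $\Theta_1$, and $|\hat p^\pm-p^\pm|$ is uniformly small. The product $\zeta\bar\pi$ is bounded away from zero for $\theta\in\Theta_1$. Hence, for $\varepsilon'$ close enough to $\varepsilon$,

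$$\hat n-\hat p^\pm\ \ge\ \zeta\bar\pi-|\hat p^\pm-p^\pm|\ \ge\ 0,$$

and $\hat n$ is bounded away from zero on $\Theta_1$.

*Step 3: an offer process with these densities.* Draw ability and the lowest offer from $(\hat n-\hat p^-)\lambda$, which integrates to one. From an offer $y$, draw a next offer $z>y$ with density $\hat p(\theta,y,z)\lambda(z)/\hat n(\theta,y)$. Stop with the remaining probability $1-\hat p^+/\hat n$. Both ratios are taken to be zero outside $\Theta_1$.

The transition density is bounded and the offers increase. So the probability of at least $k$ offers is at most $M^k/k!$ for some $M$, and the process stops. Its densities are

$$\hat\pi_k=(\hat n-\hat p^-)(\theta,y_1)\,\prod_{i<k}\frac{\hat p(\theta,y_i,y_{i+1})}{\hat n(\theta,y_i)}\,\Big(1-\frac{\hat p^+}{\hat n}\Big)(\theta,y_k).$$

Each factor is a fixed function that is smooth near the support of $\lambda$ and can be cut off elsewhere. So Assumption 2.2 holds.

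Write the density of an offer at $y$ under this process as $\nu(\theta,y)\lambda(y)$. Then $\nu$ solves

$$\nu(\theta,y)=(\hat n-\hat p^-)(\theta,y)+\int_{x<y}\nu(\theta,x)\frac{\hat p(\theta,x,y)}{\hat n(\theta,x)}\lambda(x)\,dx .$$

This Volterra equation has a bounded kernel and hence a unique bounded solution. Since $\hat n$ solves it, $\nu=\hat n$. Consecutive offers therefore have density $\hat p(\theta,y,z)\lambda(y)\lambda(z)$. By Step 1, the two models generate the same earnings distribution under every concave $B$. ∎

### Proof of Theorem 4.1

Fix an integer $m\ge4$ and put $b=N^{-1/(2m+1)}$. For a smooth kernel $W$ supported in $[-1,1]$, define

$$T_W(t)=\frac1{Nb}\sum_iW\!\left(\frac{Y_i-t}{b}\right).$$

Bernstein's inequality, applied on a grid of polynomial size, gives

$$\sup_{t\in I}|T_W-\mathbb ET_W|=O_p\big(\sqrt{\log N/(Nb)}\big)=O_p\big(b^m\sqrt{\log N}\big).$$

Suppose $W$ is orthogonal to polynomials of degree less than $J$, where $J\ge4$. By Eq. (A.3) and Taylor's theorem, there are constants $\kappa_j$, with $\kappa_3>0$, such that $h-\sum_{j=3}^{J-1}\kappa_j(y^I-y)_+^j$ has a Lipschitz derivative of order $J-1$ near $I$. With $u=(y^I-t)/b$, it follows that, uniformly on $I$,

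$$\mathbb ET_W(t)=\sum_{j=3}^{J-1}\kappa_jb^j\ell_j(u)+O(b^J),\qquad \ell_j(u)=\int W(x)(u-x)_+^j\,dx .$$

*First stage.* Let $\ell\ge0$ be smooth and supported in $[-1,1]$, with a unique maximum at zero. Take $W=\ell''''/6$ and $J=4$. Then $\ell_3=\ell$, so $b^{-3}T_W(t)=\kappa_3\ell(u)+o_p(1)$ uniformly. A maximizer $\hat t$ of $T_W$ on $I$ therefore satisfies $\hat t-y^I=o_p(b)$.

*Second stage.* Take $J=m$. Choose $W$ orthogonal to polynomials of degree less than $m$ and to $(-x)_+^j$ for $3\le j<m$, with $\int W(x)(-x)_+^2\,dx=1$. This is possible because these functions are linearly independent on $[-1,1]$.

Then $\ell_j(0)=0$ for $3\le j<m$, and $\ell_3'(0)=3$. So there is $c_0>0$, depending only on $W$, such that for large $N$ and $|u|\le2c_0$,

$$|\mathbb ET_W(t)|\ge\tfrac12\kappa_3b^3|u|-O(b^m).$$

Let $\hat y$ minimize $|T_W|$ on $[\hat t-c_0b,\hat t+c_0b]$. With probability tending to one, this interval contains $y^I$ and all its points satisfy $|u|\le2c_0$. On that event,

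$$|T_W(\hat y)|\le|T_W(y^I)|=O_p\big(b^m\sqrt{\log N}\big).$$

Hence $\hat y-y^I=O_p(b^{m-2}\sqrt{\log N})$. Choose $m$ so that $(m-2)/(2m+1)>1/2-\eta$. By the implicit function theorem, Eq. (3.2) defines $\varepsilon$ as a smooth function of $y^I$. Evaluating that function at $\hat y$ gives $\hat\varepsilon$. ∎

## References

Agarwal, N., and P. Somaini (2026). Demand analysis under latent choice constraints. *Review of Economic Studies* 93.

Anagol, S., A. Davids, B. Lockwood, and T. Ramadorai (2024). Diffuse bunching with frictions: Theory and estimation. NBER working paper.

Barseghyan, L., M. Coughlin, F. Molinari, and J. Teitelbaum (2021). Heterogeneous choice sets and preferences. *Econometrica* 89.

Barseghyan, L., and F. Molinari (2023). Risk preference types, limited consideration, and welfare. arXiv:2307.09411.

Beffy, M., R. Blundell, A. Bozio, G. Laroque, and M. Tô (2019). Labour supply and taxation with restricted choices. *Journal of Econometrics* 211.

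Bertanha, M., A. McCallum, and N. Seegert (2023). Better bunching, nicer notching. *Journal of Econometrics* 237.

Blomquist, S., W. Newey, A. Kumar, and C.-Y. Liang (2021). On bunching and identification of the taxable income elasticity. *Journal of Political Economy* 129.

Chetty, R. (2012). Bounds on elasticities with optimization frictions: A synthesis of micro and macro evidence on labor supply. *Econometrica* 80.

Dickens, W., and S. Lundberg (1993). Hours restrictions and labor supply. *International Economic Review* 34.

Gelber, A., D. Jones, and D. Sacks (2020). Estimating adjustment frictions using nonlinear budget sets: Method and evidence from the earnings test. *American Economic Journal: Applied Economics* 12.

Goldenshluger, A., A. Tsybakov, and A. Zeevi (2006). Optimal change-point estimation from indirect observations. *Annals of Statistics* 34.

Guerre, E., and Y. Luo (2019). Nonparametric identification of first-price auction with unobserved competition: A density discontinuity framework. Working paper.

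Kleven, H. (2016). Bunching. *Annual Review of Economics* 8.

Kleven, H., and M. Waseem (2013). Using notches to uncover optimization frictions and structural elasticities: Theory and evidence from Pakistan. *Quarterly Journal of Economics* 128.

Saez, E. (2010). Do taxpayers bunch at kink points? *American Economic Journal: Economic Policy* 2.
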